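\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\qqq}{\mathbb{Q}}
\newcommand{\ccc}{\mathbb{C}}
\newcommand{\zzz}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Diag}{Diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{notn}{Notation}
\newtheorem{remark}[thm]{Remark}

\title[Open covers and vanishing relations]{Open covers and vanishing relations in the cohomology of the moduli space of parabolic bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gamse and Weitsman proved that any product of $N(N-1)g-N+2$ first Chern classes of tautological line bundles vanishes on the moduli space of rank $N$ parabolic bundles on a curve of genus $g$. We give a short proof, by covering the moduli space with that many open sets, over each of which all the tautological line bundles are trivial. The proof works with integer coefficients, and uses no induction and no polynomial algebra.
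\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma^g$ be a closed oriented surface of genus $g\geq 1$ with a marked point $p$, let $N\geq 2$, and let $T\subset SU(N)$ be the subgroup of diagonal matrices. The group $\pi_1(\Sigma^g\setminus\{p\})$ has free generators $a_1,\ldots,a_g,b_1,\ldots,b_g$ for which $c=\prod_{m=1}^g[a_m,b_m]$ is a loop around $p$. For $t\in T$, put
\[
V_g(t)=\{\rho\in\Hom(\pi_1(\Sigma^g\setminus\{p\}),SU(N)) \mid \rho(c)=t\}.
\]
The centraliser of $t$ acts on this space by conjugation.

If $t$ generates the centre of $SU(N)$, the quotient is a moduli space of stable bundles with fixed determinant and coprime rank and degree. Earl and Kirwan proved the following, which Newstead \cite{newstead} had conjectured in rank two.

\begin{thm}[\cite{ek}]
If $g\geq 2$ and $t$ generates the centre, then the rational Pontryagin ring of $V_g(t)/SU(N)$ is zero above degree $2N(N-1)(g-1)$.
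\end{thm}

Our subject is the parabolic counterpart of this result.

\begin{defn}\label{generic}
An element $t=\Diag(\lambda_1,\ldots,\lambda_N)\in T$ is \emph{generic} if $\prod_{i\in I}\lambda_i\neq 1$ for every proper nonempty subset $I\subset\{1,\ldots,N\}$.
\end{defn}

From now on $t$ is generic, and $S_g(t)=V_g(t)/T$. When the $\lambda_i$ are distinct, this is the space of conjugacy classes of representations that send $c$ to a conjugate of $t$, and hence a moduli space of parabolic bundles \cite{mehta}. Let $\ccc_{(ij)}$ be the representation of $T$ on which $\Diag(\tau_1,\ldots,\tau_N)$ acts by $\tau_i\tau_j^{-1}$. The \emph{tautological line bundles} are
\[
L_{ij}=(V_g(t)\times\ccc_{(ij)})/T\longrightarrow S_g(t).
\]
Thus $L_{ii}$ is trivial and $L_{ij}\otimes L_{jk}\cong L_{ik}$. In rank two, Weitsman's geometric proof of Newstead's conjecture rests on the following statement.

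\begin{thm}[\cite{jw}]\label{ranktwo}
If $N=2$, then $c_1(L_{12})^{2g}=0$.
\end{thm}

Gamse and Weitsman extended this to every rank. The aim of this paper is a simpler proof of their theorem, which they state with rational coefficients.

\begin{thm}[{\cite[Theorem 1.6]{gw}}]\label{main}
If $k_{ij}$, for $1\leq i\neq j\leq N$, are nonnegative integers with
\[
\sum_{i\neq j}k_{ij}\geq N(N-1)g-N+2,
\]
then $\prod_{i\neq j}c_1(L_{ij})^{k_{ij}}=0$ in $H^*(S_g(t);\zzz)$, and therefore also in $H^*(S_g(t);\qqq)$.
\end{thm}

The proof in \cite{gw} has two parts. Matrix entries, viewed as sections of the $L_{ij}$, show that certain Euler classes vanish. A longer combinatorial induction on $N$ then shows that every monomial of high degree lies in the ideal generated by these classes. The same plan is carried out for $SO(2n+1)$ in \cite{gwso}. A different proof is due to Moreira \cite{moreira}, who studies intersection numbers through wall-crossing, Hecke modifications and affine Weyl symmetry. He obtains the optimal threshold $N(N-1)g-\binom N2+1$, an improvement for $N\geq3$ that we do not recover.

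We deduce Theorem \ref{main} from a statement about the bundles themselves.

\begin{prop}\label{cover}
The space $S_g(t)$ is covered by open sets $U_k$, for $N-1\leq k\leq N(N-1)g$, such that every $L_{ij}$ is trivial over every $U_k$.
\end{prop}

There are exactly $N(N-1)g-N+2$ indices $k$ in this range, so Theorem \ref{main} follows by the cup product argument of Lusternik--Schnirelmann theory, as in Schwarz \cite{schwarz}.

To see the idea, take $N=2$. The $2g$ numbers $|\rho(a_m)_{12}|$, $|\rho(b_m)_{12}|$ are never all zero. For $1\leq k\leq 2g$, let $U_k$ be the set where some $k$ of them are positive and strictly larger than all the others. These sets cover $S_g(t)$. On $U_k$ the choice of the $k$ largest entries is locally constant, and the first of the chosen entries trivialises $L_{12}$. This gives Theorem \ref{ranktwo}.

In higher rank we again want to use only half of the off-diagonal entries, but those above the diagonal will not do. For $N=3$ there is a point of $V_g(t)$ at which $\rho(a_1)$ is a cyclic permutation matrix, the other generators are diagonal, and only one entry above the diagonal is nonzero. So we let the half vary with $\rho$. We regard the entries as arrows of a graph, and keep the arrows that lead away from a fixed vertex.

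The use of matrix entries as sections, and the determinant argument in Lemma \ref{reach}, come from \cite{jw,gw}. Sorting points by which functions are largest is a device of Milnor; see the proof of \cite[Lemma 5.9]{ms}. Our way of discarding arrows was suggested by the compact core of a toric quiver variety \cite{hs}. The proof itself needs only the naturality of $c_1$ and the relative cup product.

\section{Combinatorial Preliminaries}

\begin{notn}
Write $[N]=\{1,\ldots,N\}$. An \emph{arrow} from $i$ to $j$ is a triple $e=(u,i,j)$, where $u\in\{a_1,\ldots,a_g,b_1,\ldots,b_g\}$ and $i,j\in[N]$ are distinct. The set $E$ of arrows has $2N(N-1)g$ elements, and makes $[N]$ a directed graph. All paths are directed.
\end{notn}

\begin{defn}
A subset $F\subset E$ is \emph{spanning} if every vertex can be reached from the vertex $1$ by a path in $F$.
\end{defn}

A spanning set has at least $N-1$ elements, since it contains an arrow into each vertex $j\neq1$.

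\begin{defn}
For $e=(u,i,j)$, let $s_e$ be the section of $L_{ij}$ given by the $T$-equivariant map $V_g(t)\to\ccc_{(ij)}$, $\rho\mapsto\rho(u)_{ij}$. Its modulus $|s_e|$ is a continuous function on $S_g(t)$.
\end{defn}

\begin{lem}\label{reach}
For each $x\in S_g(t)$, the set $\{e\in E\mid s_e(x)\neq0\}$ is spanning.
\end{lem}

\begin{proof}
Let $x=[\rho]$, and let $I\ni 1$ be the set of vertices that can be reached from $1$ along these arrows. For every generator $u$ we have $\rho(u)_{ij}=0$ whenever $i\in I$ and $j\notin I$. So $\rho$ preserves the subspace $W\subset\ccc^N$ spanned by the basis vectors with index outside $I$. On $\ccc^N/W$, the element $t=\rho(c)$ acts as a product of commutators, so its determinant $\prod_{i\in I}\lambda_i$ equals $1$. As $t$ is generic, $I=[N]$.
\end{proof}

\begin{lem}\label{weights}
There are continuous functions $w_e:S_g(t)\to[0,\infty)$, for $e\in E$, such that $w_e$ vanishes wherever $s_e$ does, and such that for each $x\in S_g(t)$ the set
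\[
F(x)=\{e\in E\mid w_e(x)>0\}
\]
is spanning and has at most $N(N-1)g$ elements.
\end{lem}

\begin{proof}
Give each arrow $e$ the length $1/|s_e(x)|\in(0,\infty]$, and let $d_j(x)$ be the length of a shortest path from $1$ to $j$, with $d_1=0$. Only paths without repeated vertices matter, so $d_j$ is the minimum of finitely many continuous $[0,\infty]$-valued functions. It is therefore continuous, and it is finite by Lemma \ref{reach}. For $e=(u,i,j)$, put
\[
w_e=|s_e|\cdot\max(d_j-d_i,\,0).
\]
If $e$ lies on a shortest path starting at $1$, then $d_j-d_i=1/|s_e|$ at $x$, so $w_e(x)=1$. Hence $F(x)$ is spanning. The opposite arrows $(u,i,j)$ and $(u,j,i)$ cannot both lie in $F(x)$, so $|F(x)|\leq|E|/2=N(N-1)g$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Proposition \ref{cover}]
For each spanning set $F$ with $|F|\leq N(N-1)g$, define the open set
\[
U_F=\{x\in S_g(t)\mid w_e(x)>w_f(x)\text{ for all }e\in F\text{ and }f\in E\setminus F\}.
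\]
For $N-1\leq k\leq N(N-1)g$, let $U_k$ be the union of those $U_F$ with $|F|=k$. Each point $x$ lies in $U_{F(x)}$, so the $U_k$ cover $S_g(t)$.

Since $F\neq E$, on $U_F$ we have $w_e>0$, and hence $s_e\neq0$, for all $e\in F$. The product of the $s_e$ along a path in $F$ from $1$ to $j$ is then a nowhere zero section of $L_{1j}$ over $U_F$. So every $L_{ij}\cong L_{1i}^*\otimes L_{1j}$ is trivial over $U_F$.

Finally, if $F\neq F'$ have the same size, choose $e\in F\setminus F'$ and $f\in F'\setminus F$. Then $w_e>w_f$ on $U_F$ and $w_f>w_e$ on $U_{F'}$, so these two sets are disjoint. Thus $U_k$ is a disjoint union of open sets over which $L_{ij}$ is trivial, and so $L_{ij}$ is trivial over $U_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to treat a product of exactly $N(N-1)g-N+2$ factors, each of the form $c_1(L_{ij})$. Label the factors $\alpha_k$, for $N-1\leq k\leq N(N-1)g$. By Proposition \ref{cover}, $\alpha_k$ restricts to zero on $U_k$, so it comes from a class in $H^2(S_g(t),U_k;\zzz)$. Because the $U_k$ are open, the cup product of these relative classes is defined \cite[\S3.2]{hatcher}. It maps to $\prod_k\alpha_k$, and it lies in
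\[
H^*\Big(S_g(t),\bigcup_kU_k;\zzz\Big)=H^*(S_g(t),S_g(t);\zzz)=0.\qedhere
\]
\end{proof}

\begin{remark}
The algebraic route of \cite{gw} can also be shortened, although we have not seen this noted for $S_g(t)$. Write $c_{ij}=c_1(L_{ij})$. The relations used there are $\prod_{i\in I,\,j\notin I}c_{ij}^{2g}=0$, for proper nonempty $I\subset[N]$. These products generate a cocircuit ideal, of the kind studied in the theory of box splines (see \cite{dm} and \cite[Chapter 11]{dp}), and the exchange argument of that theory applies. Suppose there is a nonzero monomial $\prod_{i<j}c_{ij}^{k_{ij}}$ of degree at least $N(N-1)g-N+2$, and choose one whose excess $\sum_{i<j}\max(k_{ij}-2g,0)$ is least. By the relations, the pairs with $k_{ij}<2g$ form a connected graph on $[N]$. There are thus at least $N-1$ such pairs, and the degree forces some $k_{ab}>2g$. Expanding one factor $c_{ab}$ as a signed sum along a path in this graph yields monomials of smaller excess, all of which vanish. This is a contradiction. The proof by open covers needs neither the relations nor this descent, and it gives the stronger Proposition \ref{cover}.
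\end{remark}

\end{document}
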